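\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate,euscript,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\F{\EuScript{F}}
\def\P{\EuScript{P}}
\def\reals{\mathbb{R}}
\def\etal{\textsl{et~al.}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The Exact Maximum Number of Edges in Pseudo-disk Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\P$ and $\F$ be two families of pseudo-disks in the plane, with $|\P|=n$. Each member of~$\F$ determines the set of members of $\P$ that it meets, and these sets are the edges of a hypergraph $H(\P,\F)$. We prove that, for $1\le k<n$, this hypergraph has at most $2k(n-k)-n+2$ edges of cardinality \emph{exactly}~$k$, and that Euclidean disks attain this number for all $k$ at once. In particular, at most $nk^2$ non-empty edges have cardinality at most~$k$. This improves the $O(nk^3)$ bound of Aronov, Donakonda, Ezra, and Pinchasi and of Keszegh. The result holds for all non-piercing families.

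As an application, we show that $H(\P,\F)$ has discrepancy $O(n^{1/3})$ and a spanning path with crossing number $O(n^{2/3})$.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $\P$ and $\F$ be families of sets in the plane, with $\P$ finite. The \emph{intersection hypergraph} $H(\P,\F)$ has the members of $\P$ as its vertices, and each $S\in\F$ contributes the edge $\{D\in\P\mid D\cap S\neq\emptyset\}$. An edge is counted once, however many members of $\F$ give rise to it, and it may be empty.

Aronov, Donakonda, Ezra, and Pinchasi~\cite{ADEP} proved that if $\F$ is a family of pseudo-disks and $\P$ consists of $n$ of its members, then $H(\P,\F)$ has $O(nk^3)$ edges of cardinality at most~$k$. Keszegh~\cite{Keszegh} obtained the same bound for two unrelated families of pseudo-disks, and pointed out that no matching lower bound was known. We are not aware of any later improvement. Here we determine the extremal number exactly, for each cardinality separately. We work with \emph{non-piercing} families, which include all families of pseudo-disks (see Section~\ref{sec:prelim}).

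\begin{theorem}
  \label{thm:main}
  Let each of $\P$ and $\F$ be a non-piercing family in the plane, and let $n=|\P|\ge 2$. For every $1\le k\le n-1$, the number of edges of $H(\P,\F)$ of cardinality exactly $k$ is at most
  \[
    2k(n-k)-n+2 .
  \]
  Consequently, the number of non-empty edges of cardinality at most $k$ is at most
  \[
    nk^2-\tfrac13\,k(k-1)(2k+5),
  \]
  and the total number of edges is at most $2\binom n3+2n$.

  For every $n\ge2$, all these bounds are attained simultaneously when $\F$ is the family of all Euclidean disks and $\P\subset\F$ is suitably chosen.
\end{theorem}

The earlier proofs follow Buzaglo, Pinchasi, and Rote~\cite{BPR}, who showed that there are $O(nk^2)$ edges of cardinality at most $k$ when $\P$ is a set of \emph{points}. In that approach the exponent of $k$ is one less than the VC-dimension. The VC-dimension of $H(\P,\F)$ can be four~\cite{ADEP}, so the approach stops at $O(nk^3)$, and at $O(n^4)$ edges in total.

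For $k=2$ our bound is $3n-6$, which reflects the known fact that the edges of cardinality two form a planar graph~\cite{Keszegh,RR}. For general $k$, bounds of order $k(n-k)$ were known in settings that come with a higher-order Voronoi diagram or its dual: points and disks (Lee~\cite{Lee}), points and convex pseudo-circles (Chevallier~\etal~\cite{CFSS}), and abstract Voronoi diagrams (Bohler~\etal~\cite{Bohler}).

Our proof does not construct such a diagram. We attach to each edge of cardinality $k$ a point in an affine space of dimension at most $2k(n-k)-n+1$, and show that these points are affinely independent. Several ingredients come from earlier work. We draw the incidence graph with red and blue curves, adapting the drawings in~\cite{ADEP,Keszegh} and the even-crossing lemma of~\cite{BPR}, and we evaluate on it the crossing invariant of van Kampen~\cite{vK} and Tutte~\cite{Tutte}. We then show that a certain quadratic form has no non-trivial zero by differentiating it in characteristic two; this idea is due to Papadakis and Petrotou~\cite{PP}, who used it for face rings of spheres. The overall plan is modeled on the absence of generic stresses in planar graphs~\cite{Gluck}, and on the use of independent minors to bound the size of weakly separated set systems~\cite{LZ,Scott}.

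In Section~\ref{sec:application} we apply Theorem~\ref{thm:main} to discrepancy and spanning paths. The closing discussion extends the upper bound to orientable surfaces.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Preliminaries}
\label{sec:prelim}

\paragraph*{Pseudo-disks and non-piercing families.}
Closed Jordan regions form a family of \emph{pseudo-disks} if the boundaries of any two of them have no common point, a single point of tangency, or exactly two common points, both proper crossings. We call a family of non-empty path-connected sets \emph{non-piercing} if $C\setminus C'$ is path-connected whenever $C$ and $C'$ are members neither of which contains the other. It is well known that every family of pseudo-disks has this property; see, e.g.,~\cite{ADEP}. Members of a non-piercing family may also be points, or regions with holes. We assume nothing about how a member of $\P$ meets a member of $\F$.

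\paragraph*{The incidence graph.}
Write $\P=\{D_1,\dots,D_n\}$ and identify $\P$ with $[n]=\{1,\dots,n\}$. Fix $1\le k\le n-1$. Let $E$ be the set of edges of $H(\P,\F)$ of cardinality $k$, with an arbitrary linear order~$<$. For each $e\in E$ fix $S_e\in\F$ such that $e=\{i\mid D_i\cap S_e\ne\emptyset\}$.

Let $G$ be the bipartite graph with \emph{nodes} $[n]\sqcup E$ that has an \emph{arc} $ie$ whenever $i\in e$. Two arcs $ie$ and $jf$ are \emph{separated} if $i\notin f$ and $j\notin e$. Separated arcs have no common node.

\paragraph*{Drawings.}
A \emph{drawing} of $G$ represents the nodes by distinct points, and each arc $x$ by a polygonal curve $\gamma_x$ joining its two nodes. The curves are in general position, but they may cross themselves and each other. We write $\gamma\cdot\gamma'$ for the number of crossings of two curves, modulo~$2$. We use two standard facts about a closed curve $\gamma$ in the plane. First, $\gamma\cdot\gamma'$ is the sum, modulo~$2$, of the winding numbers of $\gamma$ around the two ends of~$\gamma'$. Second, and as a consequence, $\gamma\cdot\gamma'=0$ if $\gamma'$ is closed too.

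\paragraph*{Balanced arrays.}
Let $K$ be a field of characteristic two. An array of elements $\Omega(ie,jf)\in K$, indexed by $i,j\in[n]$ and $e,f\in E$, is \emph{balanced} if
\begin{enumerate}[(B1)]
\item $\Omega(ie,jf)=0$ unless $i\in e\setminus f$ and $j\in f\setminus e$, that is, unless $ie$ and $jf$ are separated arcs;
\item $\Omega(ie,jf)=\Omega(jf,ie)$;
\item the sum of $\Omega(ie,jf)$ over any one of the indices $i,e,j,f$, with the other three fixed, is zero.
\end{enumerate}
For such an array we put
\[
  \nu(\Omega)=\sum_{e<f}\ \sum_{i<j}\Omega(ie,jf).
\]

The proof has four steps. We first deduce from the geometry that $\nu$ vanishes on all balanced arrays (Theorem~\ref{thm:vanish}). Next, assuming that $E$ is too large, we find an affine dependence and turn it into a balanced array (Lemmas~\ref{lem:dimension} and~\ref{lem:balanced}). We then show that $\nu$ does not vanish on this array (Theorem~\ref{thm:nonvanish}). Finally, we construct the extremal family of disks (Lemma~\ref{lem:disks}).

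\subsection{The Analysis}

The following statement contains all the geometry needed for the upper bound.

\begin{theorem}
  \label{thm:vanish}
  If $\P$ and $\F$ are non-piercing, then $\nu(\Omega)=0$ for every balanced array $\Omega$.
\end{theorem}

Its proof rests on a form of the van Kampen--Tutte invariance principle~\cite{vK,Tutte}, whose proof we include.

\begin{lemma}
  \label{lem:invariance}
  For every balanced array $\Omega$ and every drawing of $G$ in the plane,
  \begin{equation}
    \label{eq:crossings}
    \nu(\Omega)=\sum_{\{x,y\}}\Omega(x,y)\,(\gamma_x\cdot\gamma_y),
  \end{equation}
  where the sum ranges over the unordered pairs of separated arcs.
\end{lemma}

\begin{proof}
Place $1,\dots,n$ from left to right on a horizontal line, place the members of $E$ from right to left on a parallel line, and draw the arcs as segments. Separated arcs $ie$ and $jf$ with $e<f$ then cross if and only if $i<j$. So~\eqref{eq:crossings} holds for this drawing.

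Consider any other drawing. After a piecewise linear homeomorphism of the plane and a small perturbation, neither of which affects the right-hand side of~\eqref{eq:crossings}, the two drawings have the same nodes and are jointly in general position. We pass from one to the other by replacing one curve at a time. When the curve of $x=ie$ is replaced, the old and new curves together form a closed curve. Let $w(v)$ be its winding number modulo $2$ around a node $v\ne i,e$, and put $w(i)=w(e)=0$. The right-hand side of~\eqref{eq:crossings} changes by
\[
  \sum_{j,f}\Omega(ie,jf)\,\bigl(w(j)+w(f)\bigr),
\]
which is zero by (B3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Choose points $p_i\in D_i$ and $q_e\in S_e$. For each arc $ie$ choose a point $z_{ie}\in D_i\cap S_e$, a \emph{blue} path $\beta_{ie}\subset D_i$ from $p_i$ to $z_{ie}$, and a \emph{red} path $\alpha_{ie}\subset S_e$ from $z_{ie}$ to $q_e$. We also choose \emph{auxiliary} paths, as follows. Let $C,C'$ be two non-nested sets, both among the $D_i$ or both among the $S_e$. For any two of the points $z_{ie}$ that lie in $C\setminus C'$, fix a path joining them within $C\setminus C'$.

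We have chosen finitely many paths, and any two disjoint ones are at positive distance. We may therefore move the labeled points slightly, to distinct positions, and replace the paths by nearby polygonal paths in general position, so that \emph{paths that were disjoint remain disjoint}. All containments below refer to the paths before this perturbation, and are used only to establish disjointness.

Draw the arc $ie$ as $\beta_{ie}$ followed by $\alpha_{ie}$. We split the right-hand side of~\eqref{eq:crossings} according to the colors of the crossing paths, and show that each part is zero.

\smallskip
\textsc{Different colors.} If $ie$ and $jf$ are separated, then $D_i\cap S_f=D_j\cap S_e=\emptyset$. So the blue path of either arc misses the red path of the other.

\smallskip
\textsc{Both red.} Fix $e<f$, and put $c(i,j)=\alpha_{ie}\cdot\alpha_{jf}$ for $i\in e\setminus f$ and $j\in f\setminus e$. For such indices, $z_{ie}\in S_e\setminus S_f$, because $D_i$ misses $S_f$. Likewise $z_{jf}\in S_f\setminus S_e$. In particular, $S_e$ and $S_f$ are not nested. We claim that
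\begin{equation}
  \label{eq:four}
  c(i,j)+c(i',j)+c(i,j')+c(i',j')=0
  \qquad (i,i'\in e\setminus f,\quad j,j'\in f\setminus e).
\end{equation}
This is trivial if $i=i'$ or $j=j'$. Otherwise, $\alpha_{ie}$, $\alpha_{i'e}$, and an auxiliary path in $S_e\setminus S_f$ form a closed curve in $S_e$. Similarly, $\alpha_{jf}$, $\alpha_{j'f}$, and an auxiliary path in $S_f\setminus S_e$ form a closed curve in $S_f$. The two closed curves cross an even number of times, and the auxiliary path of each misses the other curve entirely. This proves~\eqref{eq:four}.

Fixing $i'$ and $j'$ in~\eqref{eq:four}, we see that $c(i,j)=s(i)+t(j)$ for some functions $s$ and $t$. By (B1) and (B3), the contribution $\sum_{i,j}\Omega(ie,jf)\,c(i,j)$ of the pair $e,f$ is zero.

\smallskip
\textsc{Both blue.} This time we group the pairs $\{ie,jf\}$ by their nodes in $[n]$. Fix $i<j$ for which some separated pair exists. Put $c(e,f)=\beta_{ie}\cdot\beta_{jf}$, where $e$ ranges over the members of $E$ containing $i$ but not $j$, and $f$ over those containing $j$ but not $i$. Here $z_{ie}\in D_i\setminus D_j$, because $S_e$ misses $D_j$, and likewise $z_{jf}\in D_j\setminus D_i$. So two paths $\beta_{ie},\beta_{ie'}$ can be closed up by an auxiliary path in $D_i\setminus D_j$, and two paths $\beta_{jf},\beta_{jf'}$ by one in $D_j\setminus D_i$. As before, this gives $c(e,f)=s(e)+t(f)$, and hence $\sum_{e,f}\Omega(ie,jf)\,c(e,f)=0$.
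\end{proof}

We next produce balanced arrays. Let $A=(a_{ri})$ and $B=(b_{ri})$ be two $k\times n$ matrices of independent indeterminates. From now on, $K$ is the field of rational functions over $\mathbb{F}_2$ in these $2kn$ indeterminates.

For a $k$-element set $e\subset[n]$, let $J_e$ be the $n\times k$ matrix whose columns are the unit vectors indexed by $e$, in increasing order. Thus $A_e=AJ_e$ is the invertible submatrix of $A$ formed by the columns in $e$. Put
\[
  L_e=J_eA_e^{-1}\in K^{n\times k},\qquad X_e=L_eA\in K^{n\times n}.
\]
Since $AL_e=I$, any two $k$-element sets $e,f$ satisfy
\begin{equation}
  \label{eq:identities}
  AX_e=A,\qquad X_fL_e=L_f,\qquad X_eX_f=X_e .
\end{equation}
The rows of $X_e$ outside $e$ are zero, and $X_eJ_e=J_e$. Therefore:
\begin{equation}
  \label{eq:support}
  \begin{gathered}
  \text{the diagonal of $X_e$ is the indicator vector of $e$, and}\\
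  \text{for $i\neq j$, we have $X_e(i,j)=0$ unless $i\in e$ and $j\notin e$.}
  \end{gathered}
\end{equation}
Let $Y_e$ be obtained from $B$ as $X_e$ is from $A$; it has the same properties. A \emph{stress} is an affine dependence among the pairs $(X_e,Y_e)$, $e\in E$, that is, a vector $\omega\in K^E$ such that
\begin{equation}
  \label{eq:stress}
  \sum_{e\in E}\omega_e=0,\qquad \sum_{e\in E}\omega_eX_e=0,\qquad \sum_{e\in E}\omega_eY_e=0 .
\end{equation}

\begin{lemma}
  \label{lem:dimension}
  The space of stresses has dimension at least $|E|-\bigl(2k(n-k)-n+2\bigr)$ over $K$.
\end{lemma}

\begin{proof}
Let $W_A$ be the space of $n\times n$ matrices that vanish on $\ker A$ and whose image lies in $\ker A$. These are the linear maps $K^n/\ker A\to\ker A$, so $\dim W_A=k(n-k)$. Define $W_B$ likewise. For any two $k$-element sets $e,f$, whether or not they are in $E$, we have $X_e-X_f\in W_A$ and $Y_e-Y_f\in W_B$.

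Consider the linear map $W_A\times W_B\to K^n$ that sends $(M,N)$ to the diagonal of $M-N$, and let $W$ be its kernel. As $1\le k\le n-1$, any two-element set $\{i,j\}$ is the symmetric difference of two $k$-element sets $e,f$. By~\eqref{eq:support}, the image of $(X_e-X_f,0)$ is then the indicator vector of $\{i,j\}$. So the map has rank at least $n-1$, and
\[
  \dim W\le 2k(n-k)-n+1 .
\]
The matrices $X_e$ and $Y_e$ have the same diagonal. Hence $\omega\mapsto\sum_e\omega_e(X_e,Y_e)$ maps the subspace $\{\omega\in K^E\mid\sum_e\omega_e=0\}$, of dimension at least $|E|-1$, into $W$. Its kernel is the space of stresses.
\end{proof}

For a stress $\omega$, define
\[
  \Omega_\omega(ie,jf)=\omega_e\omega_f\,\theta(ie,jf),
  \qquad\text{where}\quad
  \theta(ie,jf)=X_e(i,j)X_f(j,i)+Y_e(i,j)Y_f(j,i).
\]

\begin{lemma}
  \label{lem:balanced}
  The array $\theta$ satisfies \textup{(B1)}, \textup{(B2)}, and $\sum_j\theta(ie,jf)=0$. For every stress $\omega$, the array $\Omega_\omega$ is balanced.
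\end{lemma}

\begin{proof}
If $i=j$, the two terms of $\theta$ are equal and cancel. If $i\ne j$, then by~\eqref{eq:support} both vanish unless $i\in e$, $j\notin e$, $j\in f$, and $i\notin f$. This is (B1), and (B2) is clear. By~\eqref{eq:identities},
\[
  \sum_j\theta(ie,jf)=(X_eX_f)(i,i)+(Y_eY_f)(i,i)=X_e(i,i)+Y_e(i,i)=0 .
\]
The array $\Omega_\omega$ inherits these three properties. Its sums over $f$ vanish by~\eqref{eq:stress}, and its sums over $i$ and over $e$ then vanish by (B2).
\end{proof}

We come to the main step of the proof.

\begin{theorem}
  \label{thm:nonvanish}
  If $\omega$ is a non-zero stress, then $\nu(\Omega_\omega)\ne0$.
\end{theorem}

The theorem is an immediate consequence of the next two lemmas.

\begin{lemma}
  \label{lem:derivative}
  If $\omega$ is a stress with $\nu(\Omega_\omega)=0$, then $\sum_{e\in E}\omega_e^2L_e=0$.
\end{lemma}

\begin{proof}
For $n\times n$ matrices $M,N$, write $\langle M,N\rangle=\sum_{i<j}M(i,j)N(j,i)$. This form is bilinear, and
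\begin{equation}
  \label{eq:swap}
  \langle M,N\rangle+\langle N,M\rangle=\sum_{i\ne j}M(i,j)N(j,i).
\end{equation}
Put $c_{ef}=\langle X_e,X_f\rangle+\langle Y_e,Y_f\rangle=\sum_{i<j}\theta(ie,jf)$, so that
\[
  \nu(\Omega_\omega)=\sum_{e<f}\omega_e\omega_fc_{ef}.
\]
By Lemma~\ref{lem:balanced}, $c_{ee}=0$ and $c_{ef}+c_{fe}=\sum_{i,j}\theta(ie,jf)=0$, so that $c_{ef}=c_{fe}$. By~\eqref{eq:stress}, $\sum_f\omega_fc_{ef}=0$ for every $e$.

Fix an indeterminate $a_{rs}$, and let a prime denote the partial derivative with respect to it, applied entrywise to matrices. The coordinates of $\omega$ may depend on $a_{rs}$, but by the properties just listed their derivatives drop out:
\begin{equation}
  \label{eq:first}
  \nu(\Omega_\omega)'
  =\sum_e\omega_e'\sum_f\omega_fc_{ef}+\sum_{e<f}\omega_e\omega_fc_{ef}'
  =\sum_{e<f}\omega_e\omega_fc_{ef}' .
\end{equation}

We compute $c'_{ef}$. The matrices $Y_e,Y_f$ do not depend on $a_{rs}$, and $X_f'$ has zero diagonal. So~\eqref{eq:swap} gives
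\[
  c_{ef}'=\langle X_e',X_f\rangle+\langle X_e,X_f'\rangle
  =\langle X_e',X_f\rangle+\langle X_f',X_e\rangle+\tr(X_eX_f').
\]
Differentiating $AX_f=A$ yields $AX_f'=A'(I+X_f)$. Hence, by~\eqref{eq:identities},
\[
  \tr(X_eX_f')=\tr\bigl(L_eA'(I+X_f)\bigr)=\tr\bigl(A'(L_e+X_fL_e)\bigr)=\tr(A'L_e)+\tr(A'L_f).
\]
It follows that
\[
  c_{ef}'=h_{ef}+h_{fe},\qquad\text{where}\quad h_{ef}=\langle X_e',X_f\rangle+\tr(A'L_e).
\]
By~\eqref{eq:stress}, $\sum_f\omega_fh_{ef}=0$, that is, $\sum_{f\ne e}\omega_fh_{ef}=\omega_eh_{ee}$. Thus~\eqref{eq:first} becomes
\[
  \nu(\Omega_\omega)'=\sum_e\omega_e\sum_{f\ne e}\omega_fh_{ef}=\sum_e\omega_e^2h_{ee}.
\]
Finally, $\langle X_e',X_e\rangle=0$, because $X_e'(i,j)=0$ for $j\in e$, while $X_e(j,i)=0$ for $j\notin e$. So $h_{ee}=\tr(A'L_e)=L_e(s,r)$, and we have shown that
\[
  \frac{\partial}{\partial a_{rs}}\,\nu(\Omega_\omega)=\sum_e\omega_e^2\,L_e(s,r).
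\]
If $\nu(\Omega_\omega)$ is the zero element of $K$, the left-hand side is zero for all $r$ and $s$.
\end{proof}

\begin{lemma}
  \label{lem:isolate}
  If $\omega\in K^E$ and $\sum_{f\in E}\omega_f^2L_f=0$, then $\omega=0$.
\end{lemma}

\begin{proof}
Fix $e=\{i_1<\dots<i_k\}\in E$, and let $\partial_r=\partial/\partial a_{r,i_r}$. These operators commute, and in characteristic two they treat squares as constants. Apply $\partial_2\cdots\partial_k$ (the identity, if $k=1$) to the entry $(i_1,1)$ of the given equation:
\[
  \sum_{f\in E}\omega_f^2\;\partial_2\cdots\partial_k\,L_f(i_1,1)=0 .
\]
A set $f\ne e$ omits some $i_r$. If $r=1$, then $L_f(i_1,1)=0$. If $r>1$, then $L_f$ does not involve column $i_r$ of $A$, so $\partial_rL_f=0$. Only the term $f=e$ remains. Writing $A_e^{-1}=(m_{st})$, we get
\[
  \omega_e^2\;\partial_2\cdots\partial_k\,m_{11}=0 .
\]
The formula for the derivative of an inverse matrix gives $\partial_rm_{st}=m_{sr}m_{rt}$. So $\partial_r$, applied to a cyclic product $m_{1s}m_{st}\cdots m_{u1}$, inserts $r$ into the cycle at each possible place. By induction,
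\[
  \partial_2\cdots\partial_k\,m_{11}=\sum_\sigma\ \prod_{s=1}^k m_{s,\sigma(s)},
\]
where $\sigma$ ranges over the permutations of $[k]$ that consist of a single cycle. This is a non-empty sum of distinct monomials in the $m_{st}$. The $k^2$ elements $m_{st}$ generate the same field as the $k^2$ entries of $A_e$, so they are algebraically independent over $\mathbb{F}_2$. The sum is therefore non-zero, and $\omega_e=0$.
\end{proof}

This proves Theorem~\ref{thm:nonvanish}. The last ingredient is the construction.

\begin{lemma}
  \label{lem:disks}
  Let $\F$ be the family of all closed Euclidean disks. For every $n\ge2$ there is a set $\P$ of $n$ disks such that $H(\P,\F)$ has at least $2\binom n3+2n$ edges.
\end{lemma}

\begin{proof}
Let $C^+$ and $C^-$ be the unit disks centered at $(0,2)$ and $(0,-2)$, and put $D_n=C^-$. For $1\le i\le n-1$, let $D_i$ have center $(i,0)$ and radius $\rho_i=\sqrt{i^2+4}-1$, so that it is externally tangent to both $C^+$ and $C^-$.

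To the disk with center $(u,v)$ and radius $r$, assign the point $(w,u,r)\in\reals^3$, where $w=u^2+v^2-r^2$. For $i<n$, this disk meets $D_i$ if and only if $(u-i)^2+v^2\le(r+\rho_i)^2$, that is,
\begin{equation}
  \label{eq:halfspace}
  w-2iu-2\rho_ir+i^2-\rho_i^2\le0 .
\end{equation}
Both $C^+$ and $C^-$ are assigned the point $o=(3,0,1)$. Every point in a sufficiently small neighborhood $U$ of $o$ is assigned to two disks, given by $v=\pm\sqrt{w-u^2+r^2}$. One of them is close to $C^+$ and misses~$D_n$; the other is close to $C^-$ and meets~$D_n$.

The $n-1$ planes bounding the half-spaces~\eqref{eq:halfspace} pass through $o$. Any three or fewer of their normals $(1,-2i,-2\rho_i)$ are linearly independent, because the points $(i,\rho_i)$ lie on a strictly convex curve. If $n-1\le3$, the planes are thus in general position, and every cell of their arrangement meets~$U$.

If $n-1\ge4$, we perturb the radii $\rho_i$ slightly and generically. For any four indices, the determinant with rows $(1,i,\rho_i,i^2-\rho_i^2)$ is a non-zero polynomial in the radii, so no four of the new planes have a common point. Any three normals are still independent, and all vertices of the arrangement lie in $U$ if the perturbation is small enough. Each cell has a vertex, so again every cell meets $U$.

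An arrangement of $n-1$ planes in general position has $\sum_{j=0}^3\binom{n-1}j=\binom n3+n$ open cells. They determine distinct subsets of $\{D_1,\dots,D_{n-1}\}$, and each of these subsets occurs as an edge both with and without~$D_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $|E|>2k(n-k)-n+2$. By Lemma~\ref{lem:dimension} there is a non-zero stress $\omega$, and by Lemma~\ref{lem:balanced} the array $\Omega_\omega$ is balanced. Then $\nu(\Omega_\omega)=0$ by Theorem~\ref{thm:vanish}, contrary to Theorem~\ref{thm:nonvanish}. This proves the first bound. The other two follow from the identities
\begin{align*}
  \sum_{j=1}^{k}\bigl(2j(n-j)-n+2\bigr)&=nk^2-\tfrac13\,k(k-1)(2k+5),\\
  2+\sum_{j=1}^{n-1}\bigl(2j(n-j)-n+2\bigr)&=2\binom n3+2n,
\end{align*}
where the extra $2$ accounts for the possible edges $\emptyset$ and $\P$. The family in Lemma~\ref{lem:disks} attains the last bound, so it must attain the bound for each individual cardinality.
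\end{proof}

\section{An application to discrepancy and spanning paths}
\label{sec:application}

\paragraph*{Problem statement.}
Let $H$ be a hypergraph on $n$ vertices. Its \emph{discrepancy} is the least $\delta$ such that the vertices can be labeled $\pm1$ with the labels in every edge summing to at most $\delta$ in absolute value. A \emph{spanning path} is a linear ordering of the vertices. Its \emph{crossing number} is the maximum, over all edges $e$, of the number of consecutive pairs that have exactly one vertex in~$e$. In both problems the aim is to make the parameter small.

\paragraph*{Related work.}
Both parameters are controlled by shatter functions. The \emph{primal shatter function} $\pi(m)$ of $H$ is the largest number of distinct intersections of edges with a set of at most $m$ vertices. The \emph{dual shatter function} $\pi^*(m)$ is the largest number of classes into which at most $m$ edges divide the vertices, two vertices being in the same class if they lie in the same ones among these edges.

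\begin{theorem}[Matou\v{s}ek~\cite{Matousek}; Chazelle and Welzl~\cite{CW}, Haussler~\cite{Haussler}]
  \label{thm:shatter}
  Let $d>1$ and $C$ be constants. If $\pi(m)\le Cm^d$ for all $m\ge1$, then $H$ has discrepancy $O(n^{1/2-1/(2d)})$. If $\pi^*(m)\le Cm^d$ for all $m\ge1$, then $H$ has a spanning path with crossing number $O(n^{1-1/d})$.
\end{theorem}

For pseudo-disk hypergraphs, the bound on the VC-dimension in~\cite{ADEP,Keszegh} allows $d=4$, which gives $O(n^{3/8})$ and $O(n^{3/4})$, respectively. Theorem~\ref{thm:main} lowers both exponents.

\begin{theorem}
  \label{thm:application}
  If $\P$ and $\F$ are non-piercing families in the plane and $|\P|=n$, then $H(\P,\F)$ has discrepancy $O(n^{1/3})$ and a spanning path with crossing number $O(n^{2/3})$.
\end{theorem}

\begin{proof}
The intersections of the edges with a subset $\P'\subseteq\P$ are the edges of $H(\P',\F)$. The classes determined by a finite subset $\F'\subseteq\F$ correspond to the edges of $H(\F',\P)$. Theorem~\ref{thm:main} applies to both hypergraphs, so both shatter functions are at most $2\binom m3+2m$. Now use Theorem~\ref{thm:shatter} with $d=3$.
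\end{proof}

Taking $\F=\P$, we see that the vertices of any intersection graph of $n$ pseudo-disks can be ordered so that every neighborhood is a union of $O(n^{2/3})$ intervals.

\section*{Discussion}

The plane enters the upper bound only through Theorem~\ref{thm:vanish}, and handles can be accommodated by imposing further linear conditions on the stress. For $k=2$, the resulting bound is Euler's $3n-6+6g$.

\begin{theorem}
  \label{thm:surface}
  Let $\P$ and $\F$ be non-piercing families of closed topological disks on a closed orientable surface of genus $g$, and let $n=|\P|$. For $1\le k\le n-1$, the hypergraph $H(\P,\F)$ has at most $2k(n-k)-n+2+2g(k^2-1)$ edges of cardinality $k$.
\end{theorem}

\begin{proof}
Draw $G$ on the surface as in the proof of Theorem~\ref{thm:vanish}. The closed curves used there lie in disks, so they are contractible and still cross evenly. Hence the right-hand side of~\eqref{eq:crossings}, computed on the surface, is zero for every balanced $\Omega$.

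Remove a small open disk that avoids the drawing. What remains is a disk with $g$ interlaced pairs of bands attached, and we may choose the bands so that the drawing meets each of them in disjoint strands running from one end to the other. Let $u_t(x)$ and $v_t(x)$ be the numbers, modulo~$2$, of strands of the arc $x$ in the two bands of the $t$th pair. Immerse this surface in the plane so that the only overlaps are one crossing of the two bands in each pair. We obtain a drawing in the plane, in which $\gamma_x\cdot\gamma_y$ has changed by $\sum_t\bigl(u_t(x)v_t(y)+u_t(y)v_t(x)\bigr)$. By Lemma~\ref{lem:invariance},
\begin{equation}
  \label{eq:handles}
  \nu(\Omega)=\sum_{t=1}^g\ \sum_y v_t(y)\sum_x u_t(x)\,\Omega(x,y).
\end{equation}

For an arc $ie$, let $M_{ie}$ be the $k\times k$ matrix obtained by multiplying column $i$ of $A$ by row $i$ of $L_e$. Define $N_{ie}$ from $B$ in the same way. Then
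\[
  \tr M_{ie}=\tr N_{ie}=1,\qquad \theta(x,y)=\tr(M_xM_y)+\tr(N_xN_y).
\]
For a stress $\omega$, put $T_t=\sum_{ie}u_t(ie)\,\omega_e\,(M_{ie},N_{ie})$. This lies in the space of pairs of $k\times k$ matrices with equal traces, which has dimension $2k^2-1$ and contains $(I,I)$. Requiring that $T_t=\lambda_t(I,I)$ for some $\lambda_t\in K$ thus imposes at most $2k^2-2$ linear conditions on $\omega$. When they hold, every arc $jf$ satisfies
\[
  \sum_x u_t(x)\,\Omega_\omega(x,jf)=\omega_f\lambda_t\,(\tr M_{jf}+\tr N_{jf})=0 .
\]
If $|E|$ exceeded the stated bound, Lemma~\ref{lem:dimension} would give a non-zero stress meeting these conditions for all $t$. Then $\nu(\Omega_\omega)=0$ by~\eqref{eq:handles}, contrary to Theorem~\ref{thm:nonvanish}.
\end{proof}

We have not determined for which $n$ and $k$ the bound of Theorem~\ref{thm:surface} is attained when $g\ge1$.

\end{document}
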